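\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{define}{Definition}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\DeclareMathOperator{\Mor}{Mor}

\begin{document}
\title{Nodal deficiency and spectral flow on a rectangle: a short proof by truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkolaiko, Cox and Marzuola determined which eigenvalues of a separable Schr\"odinger operator on a rectangle produce negative eigenvalues of the Dirichlet-to-Neumann map on a given nodal set. Their proof places a delta potential on the nodal set and identifies the limit of the spectrum as its strength tends to infinity. We give a shorter proof, in which the limiting operator and the convergence of spectra are replaced by one elementary inequality, obtained by truncating a test function. The proof also supplies an explicit range for the energy shift in the theorem and an explicit bound on the negative eigenvalues.
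\end{abstract}

\maketitle

\section{Introduction}

Let $L=-\Delta+V$ be a Schr\"odinger operator on a bounded domain $\Omega$, with Dirichlet boundary conditions, and let $\phi_*$ be an eigenfunction with eigenvalue $\lambda_*$. Write $k_*$ for the first position of $\lambda_*$ in the ordered spectrum, and $\nu(\phi_*)$ for the number of \emph{nodal domains}, the components of $\{\phi_*\neq0\}$. The \emph{nodal deficiency} $\delta(\phi_*)=k_*-\nu(\phi_*)$ is nonnegative by Courant's theorem \cite{CH}.

Berkolaiko, Kuchment and Smilansky \cite{BKS} expressed the deficiency as a Morse index on a space of partitions. A second formula, due to Cox, Jones and Marzuola \cite{CJM} and stated for multiple eigenvalues in \cite{BCM}, reads
\begin{equation}\label{eq:deficiency}
	\delta(\phi_*)=1-\dim\ker(L-\lambda_*)+\Mor\big(\Lambda_+(\epsilon)+\Lambda_-(\epsilon)\big).
\end{equation}
Here $\epsilon>0$ is small, $\Lambda_\pm(\epsilon)$ are the Dirichlet-to-Neumann maps of $L-\lambda_*-\epsilon$ on the sets $\{\pm\phi_*>0\}$, assumed to be sufficiently regular, and $\Mor$ counts negative eigenvalues. Berkolaiko, Cox and Marzuola \cite{BCM} explained this formula by adding to $L$ a delta potential of strength $\sigma\geq0$ on the nodal set. The eigenvalues rise with $\sigma$, and the Morse index counts those that pass the level $\lambda_*+\epsilon$. This method has since been refined \cite{BCHS} and applied to equipartitions \cite{HS} and metric graphs \cite{BPS}.

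The main theorem of \cite{BCM} says \emph{which} eigenvalues pass that level when $\Omega$ is a rectangle and the problem separates. For the Laplacian on $(0,\alpha\pi)\times(0,\pi)$, with eigenvalues $(m/\alpha)^2+n^2$ and with $\phi_*=\sin(m_*x/\alpha)\sin(n_*y)$, they correspond to the points of $\bbN^2$ that lie in the ellipse $(m/\alpha)^2+n^2\leq\lambda_*$ but not in the box $m\leq m_*$, $n\leq n_*$. The lattice picture of the deficiency goes back to Band, Bersudsky and Fajman \cite{BBF}. The general statement is Theorem~\ref{thm:main} below.

The proof in \cite{BCM} uses a formula for the derivative of an eigenvalue along an analytic curve of eigenfunctions. It then introduces a decoupled operator at $\sigma=\infty$, determines the bottom of its spectrum, and invokes the convergence of the ordered eigenvalues to those of this operator, for which it refers to \cite{AM}. The later study \cite{BBCCM} quotes the resulting limits and computes the one-dimensional flow explicitly for zero potential.

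Our proof needs none of these steps. We keep from \cite{BCM} the separation of variables and the observation that eigenvalue curves on an interval cannot meet. All the rest comes from one estimate. If delta potentials of strength $\sigma$ are placed at the zeros of an eigenfunction of $-d^2/dx^2+q$ with eigenvalue $\mu_*$, then the lowest eigenvalue of the new operator satisfies
\[
	\mu_1(\sigma)\geq\mu_*-\frac1\sigma\int(\mu_*-q)^2 .
\]
The idea is to lower the modulus of a test function by a constant until it vanishes at these zeros. The error is linear in the constant, while the delta potential contributes $\sigma$ times its square. The tools are classical, namely truncation in $H^1$ and Jacobi's identity from the calculus of variations. The order $1/\sigma$ is also familiar from the theory of large coupling convergence; see, for instance, \cite{Br}. What we add is the direct estimate and its use in place of the limit.

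Section~\ref{sec:flow} fixes the definitions. The proof occupies Sections~\ref{sec:1d} and~\ref{sec:rectangle}. Beyond basic facts on ordinary differential equations and Sobolev spaces, it relies only on the min-max principle and on the existence of analytic eigenvalue branches, which the statement of the theorem already presupposes.

\section{The spectral flow}\label{sec:flow}

From now on $\Omega=(0,\alpha\pi)\times(0,\pi)$ with $\alpha>0$, and $V=q(x)+r(y)$ with $q$ and $r$ bounded and measurable. As in \cite{BCM}, the eigenfunction $\phi_*$ is a product of one-dimensional eigenfunctions, so its nodal set $\Gamma\subset\Omega$ is a finite union of horizontal and vertical segments. All functions are real, and $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2$.

For $\sigma\geq0$, let $L_\sigma$ be the selfadjoint operator associated with the form
\[
	B_\sigma(u,v)=\int_\Omega(\nabla u\cdot\nabla v+Vuv)+\sigma\int_\Gamma uv,
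	\qquad u,v\in H^1_0(\Omega).
\]
Its eigenvalue curves are provided by the Rellich--Kato theorem \cite[Theorem VII.3.9 and Remark VII.4.22]{K}: \emph{if $b$ is a closed, semibounded, symmetric form whose operator has compact resolvent, and $p$ is a symmetric form with $b$-bound zero, then the eigenvalues of $b+\sigma p$ can be listed, with multiplicity, by real analytic functions of $\sigma\in\bbR$.} The hypothesis on $p$ holds for point evaluations on an interval, since $u(z)^2\leq2\|u\|\|u'\|$ for $u\in H^1_0$. Integrating this inequality along $\Gamma$ shows that it holds for $B_\sigma$ too.

\begin{define}[\cite{BCM}]\label{def:curve}
An analytic eigenvalue branch of $L_\sigma$ \emph{gives rise to a negative eigenvalue} of $\Lambda(\epsilon):=\Lambda_+(\epsilon)+\Lambda_-(\epsilon)$ if it takes the value $\lambda_*+\epsilon$ at some $\sigma>0$.
\end{define}

The terminology reflects a known duality \cite{AM,BCM}. We recall its proof, although the proof of Theorem~\ref{thm:main} does not use it. To define $\Lambda(\epsilon)$ one assumes that $\lambda=\lambda_*+\epsilon$ is not a Dirichlet eigenvalue of any nodal domain, which is true for all small $\epsilon>0$. Every $f$ that is the trace on $\Gamma$ of a function in $H^1_0(\Omega)$ then has a unique extension $u_f\in H^1_0(\Omega)$ solving $Lu_f=\lambda u_f$ off $\Gamma$. The function $\Lambda(\epsilon)f$ is the sum of the two outward normal derivatives of $u_f$, in the weak sense that
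\[
	\int_\Gamma\big(\Lambda(\epsilon)f\big)v=B_0(u_f,v)-\lambda\langle u_f,v\rangle
	\qquad\text{for all }v\in H^1_0(\Omega).
\]
Hence $\Lambda(\epsilon)f=-\sigma f$ exactly when $u_f\in\ker(L_\sigma-\lambda)$. Each element of this kernel solves the equation off $\Gamma$, and so is the extension of its own trace. Therefore
\begin{equation}\label{eq:duality}
	\dim\ker\big(\Lambda(\epsilon)+\sigma\big)=\dim\ker(L_\sigma-\lambda_*-\epsilon).
\end{equation}

\section{The one-dimensional case}\label{sec:1d}

Let $q\in L^\infty(0,\ell)$, and let $\phi$ be a Dirichlet eigenfunction of $-d^2/dx^2+q$ for its $k$th eigenvalue $\mu_*$. The set $Z$ of zeros of $\phi$ in $(0,\ell)$ is finite, because $\phi$ and $\phi'$ have no common zero in $[0,\ell]$. Denote by $\mu_1(\sigma)\leq\mu_2(\sigma)\leq\cdots$ the eigenvalues of the form
\[
	b_\sigma(u,v)=\int_0^\ell(u'v'+quv)+\sigma\sum_{z\in Z}u(z)v(z),
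	\qquad u,v\in H^1_0(0,\ell).
\]
The first lemma is the non-crossing observation of \cite{BCM}.

\begin{lemma}\label{lem:order}
The eigenvalues $\mu_j(\sigma)$ are simple, analytic and nondecreasing, and $\mu_k(\sigma)=\mu_*$ for all $\sigma\geq0$.
\end{lemma}

\begin{proof}
Monotonicity follows from the min-max principle. An eigenfunction $u$ is continuous, solves a linear second order equation off $Z$, and satisfies $u'(z+)-u'(z-)=\sigma u(z)$ for $z\in Z$. It is thus determined by its eigenvalue and $u'(0)$, so the eigenvalues are simple. Consequently the analytic branches never meet, and they are the functions $\mu_j$.

Since $\phi$ vanishes on $Z$, the number $\mu_*$ is an eigenvalue for every $\sigma$. So $\mu_k(\sigma)=\mu_*$ if and only if $\mu_{k-1}(\sigma)<\mu_*<\mu_{k+1}(\sigma)$, where $\mu_0=-\infty$. The set of such $\sigma$ is therefore closed and open, and it contains $0$.
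\end{proof}

The second lemma takes the place of the limit $\sigma\to\infty$.

\begin{lemma}\label{lem:bound}
Let $W=\mu_*-q$. Then $\mu_1(\sigma)\geq\mu_*-\|W\|^2/\sigma$ for all $\sigma>0$.
\end{lemma}

\begin{proof}
Take $u\in H^1_0(0,\ell)$ with $\|u\|=1$, and put $s=\big(\sum_{z\in Z}u(z)^2\big)^{1/2}$. For $t>s$, the truncation
\[
	v=\max(|u|-t,0)
\]
vanishes near every zero of $\phi$ in $[0,\ell]$, and $|v'|\leq|u'|$ almost everywhere. We may therefore test the equation $-\phi''=W\phi$ against $v^2/\phi$, which gives Jacobi's identity and the bound
\[
	\int Wv^2=\int\phi'\Big(\frac{v^2}{\phi}\Big)'
	=\int(v')^2-\int\Big(v'-\frac{\phi'}{\phi}\,v\Big)^2\leq\int(u')^2 .
\]
Also $0\leq u^2-v^2\leq2t|u|$, so $\int W(u^2-v^2)\leq2t\|W\|$ by Cauchy--Schwarz. Adding the two bounds and letting $t\downarrow s$, we get $\int Wu^2\leq\int(u')^2+2s\|W\|$. Hence
\[
	b_\sigma(u,u)-\mu_*=\int(u')^2-\int Wu^2+\sigma s^2
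	\geq\sigma s^2-2s\|W\|\geq-\frac{\|W\|^2}{\sigma}.\qedhere
\]
\end{proof}

\section{The rectangle}\label{sec:rectangle}

Let $\lambda^x_m$ and $\lambda^y_n$ be the Dirichlet eigenvalues of $-d^2/dx^2+q$ on $(0,\alpha\pi)$ and of $-d^2/dy^2+r$ on $(0,\pi)$, and set $\lambda_{mn}=\lambda^x_m+\lambda^y_n$. Let $\phi_*$ be the product of the eigenfunctions with indices $m_*$ and $n_*$, so that $\lambda_*=\lambda_{m_*n_*}$. Applying Section~\ref{sec:1d} to the two factors of $\phi_*$ yields forms $b^x_\sigma$, $b^y_\sigma$ with eigenvalues $\lambda^x_m(\sigma)$, $\lambda^y_n(\sigma)$. On products we have
\[
	B_\sigma(f_1\otimes h_1,f_2\otimes h_2)
	=b^x_\sigma(f_1,f_2)\langle h_1,h_2\rangle+\langle f_1,f_2\rangle\,b^y_\sigma(h_1,h_2).
\]
Products span a dense subspace of $H^1_0(\Omega)$, so a product of eigenfunctions of $b^x_\sigma$ and $b^y_\sigma$ is an eigenfunction of $L_\sigma$. These eigenfunctions form an orthogonal basis of $L^2(\Omega)$. The analytic functions
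\begin{equation}\label{eq:branches}
	\gamma_{mn}(\sigma)=\lambda^x_m(\sigma)+\lambda^y_n(\sigma),\qquad(m,n)\in\bbN^2,
\end{equation}
are thus the eigenvalue branches of $L_\sigma$, listed with multiplicity, and $\gamma_{mn}(0)=\lambda_{mn}$.

\begin{define}[\cite{BCM}]
The lattice point $(m,n)$ \emph{gives rise to a negative eigenvalue} of $\Lambda(\epsilon)$ if the branch $\gamma_{mn}$ does so in the sense of Definition~\ref{def:curve}.
\end{define}

When several branches start at the same eigenvalue, \eqref{eq:branches} specifies which one belongs to $(m,n)$; the proof in \cite{BCM} uses the same labels. Let $g>0$ be the distance from $\lambda_*$ to the next larger eigenvalue of $L$. The following is \cite[Theorem 1]{BCM}, with the smallness of $\epsilon$ made explicit. No simplicity is assumed for $\lambda_*$.

\begin{theorem}\label{thm:main}
Let $0<\epsilon<g$. The lattice points that give rise to a negative eigenvalue of $\Lambda_+(\epsilon)+\Lambda_-(\epsilon)$ are exactly those $(m,n)$ for which $\lambda_{mn}\leq\lambda_*$ and at least one of the inequalities $m>m_*$, $n>n_*$ holds.
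\end{theorem}

\begin{proof}
If $\lambda_{mn}>\lambda_*$, then $\gamma_{mn}(\sigma)\geq\lambda_{mn}\geq\lambda_*+g$ for all $\sigma\geq0$. If $m\leq m_*$ and $n\leq n_*$, then $\gamma_{mn}(\sigma)\leq\gamma_{m_*n_*}(\sigma)=\lambda_*$ by Lemma~\ref{lem:order}. In neither case does $\gamma_{mn}$ take the value $\lambda_*+\epsilon$.

There remains the case where $\lambda_{mn}\leq\lambda_*$ and, interchanging the variables if necessary, $m>m_*$. Let $K$ be the larger of $\|\lambda^x_{m_*}-q\|^2_{L^2(0,\alpha\pi)}$ and $\|\lambda^y_{n_*}-r\|^2_{L^2(0,\pi)}$. Monotonicity in the first variable and Lemma~\ref{lem:bound} in the second give
\begin{equation}\label{eq:lower}
	\gamma_{mn}(\sigma)\geq\lambda^x_m+\lambda^y_1(\sigma)
	\geq\lambda_{mn_*}-\frac K\sigma\geq\lambda_*+g-\frac K\sigma,
\end{equation}
because $\lambda_{mn_*}$ is an eigenvalue of $L$ larger than $\lambda_*$. The continuous function $\gamma_{mn}$ thus starts below $\lambda_*+\epsilon$ and exceeds it for large $\sigma$, so it takes this value at some $\sigma>0$.
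\end{proof}

Each crossing branch is analytic, monotone and nonconstant, so it crosses only once. By \eqref{eq:duality}, the Morse index of $\Lambda(\epsilon)$ is then $\#\{(m,n):\lambda_{mn}\leq\lambda_*\}-m_*n_*$. This is \eqref{eq:deficiency} for the rectangle, as $\nu(\phi_*)=m_*n_*$ by Sturm's oscillation theorem. Moreover, \eqref{eq:lower} shows that every crossing occurs at some $\sigma\leq K/(g-\epsilon)$. All eigenvalues of $\Lambda(\epsilon)$ are therefore at least $-K/(g-\epsilon)$.

\appendix

\section{Example for a square}

Take $\alpha=1$, $V=0$ and $(m_*,n_*)=(2,1)$, so that $\lambda_*=5$, $g=3$, and $\Gamma$ is the segment $x=\pi/2$. The lowest eigenfunction of $b^x_\sigma$ equals $\sin\kappa x$ on $[0,\pi/2]$ and is even about $\pi/2$. As computed in \cite[Appendix A]{BCM}, the jump condition gives $\lambda^x_1(\sigma)=\kappa^2$, where
\[
	\sigma=-2\kappa\cot(\kappa\pi/2),\qquad1\leq\kappa<2.
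\]
It follows that $4-\lambda^x_1(\sigma)\sim32/(\pi\sigma)$ as $\sigma\to\infty$, so the order $1/\sigma$ in Lemma~\ref{lem:bound} is the correct one.

The branches that start at or below $\lambda_*$ are
\[
	\gamma_{11}=\kappa^2+1,\qquad\gamma_{21}=5,\qquad\gamma_{12}=\kappa^2+4 .
\]
The last two both start at $5$, which is why the labels \eqref{eq:branches} matter. Only $\gamma_{12}$ reaches a level $5+\epsilon$ with $\epsilon>0$, and it does so precisely when $\epsilon<3$. The range $0<\epsilon<g$ in Theorem~\ref{thm:main} therefore cannot be enlarged in general.

\begin{thebibliography}{99}

\bibitem{AM}
W. Arendt and R. Mazzeo, \emph{Friedlander's eigenvalue inequalities and the Dirichlet-to-Neumann semigroup}, Commun. Pure Appl. Anal. \textbf{11} (2012), 2201--2212.

\bibitem{BBF}
R. Band, M. Bersudsky, and D. Fajman, \emph{Courant-sharp eigenvalues of Neumann 2-rep-tiles}, Lett. Math. Phys. \textbf{107} (2017), 821--859.

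\bibitem{BPS}
R. Band, M. Prokhorova, and G. Sofer, \emph{Spectral flow and Robin domains on metric graphs}, arXiv:2505.02039.

\bibitem{BBCCM}
T. Beck, I. Bors, G. Conte, G. Cox, and J. L. Marzuola, \emph{Limiting eigenfunctions of Sturm--Liouville operators subject to a spectral flow}, arXiv:2006.13839.

\bibitem{BCHS}
G. Berkolaiko, G. Cox, B. Helffer, and M. Persson Sundqvist, \emph{Computing nodal deficiency with a refined Dirichlet-to-Neumann map}, arXiv:2201.06667.

\bibitem{BCM}
G. Berkolaiko, G. Cox, and J. L. Marzuola, \emph{Nodal deficiency, spectral flow, and the Dirichlet-to-Neumann map}, Lett. Math. Phys. \textbf{109} (2019), 1611--1623; arXiv:1805.03145.

\bibitem{BKS}
G. Berkolaiko, P. Kuchment, and U. Smilansky, \emph{Critical partitions and nodal deficiency of billiard eigenfunctions}, Geom. Funct. Anal. \textbf{22} (2012), 1517--1540.

\bibitem{Br}
J. F. Brasche, \emph{On large coupling convergence within trace ideals}, Methods Funct. Anal. Topology \textbf{20} (2014), no.~1, 3--9.

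\bibitem{CH}
R. Courant and D. Hilbert, \emph{Methods of mathematical physics, Vol. I}, Interscience, New York, 1953.

\bibitem{CJM}
G. Cox, C. K. R. T. Jones, and J. L. Marzuola, \emph{Manifold decompositions and indices of Schr\"odinger operators}, Indiana Univ. Math. J. \textbf{66} (2017), 1573--1602.

\bibitem{HS}
B. Helffer and M. Persson Sundqvist, \emph{Spectral flow for pair compatible equipartitions}, arXiv:2007.12422.

\bibitem{K}
T. Kato, \emph{Perturbation theory for linear operators}, second ed., Springer, Berlin, 1976.

\end{thebibliography}

\end{document}
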